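# XPath with Data Tests: Deciding Vertical and Reflexive Sibling Axes Together

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study satisfiability for XPath on finite trees whose nodes carry values from an infinite set. A formula may move to children, parents, descendants and ancestors. It may also move along siblings in both directions, through the axes following-sibling-or-self and preceding-sibling-or-self. It can compare the values at the ends of two paths for equality or inequality, and it has full negation. We prove that satisfiability is decidable and Ackermann-complete, even when Kleene star may be applied to arbitrary paths. This answers a question of Figueira and unites two fragments that were known to be decidable separately. We also show that the problem is elementary when upward moves are forbidden. The proofs are presented with unfolding trees like those that Guillou, Mascle and Waldburger introduced for broadcast networks with registers.

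## 1 Introduction

XPath is the standard language for selecting nodes in XML documents. Its logical core is a modal logic on *data trees*, which are finite ordered trees whose nodes carry a letter and a value from an infinite set. A formula navigates along *axes*, such as child or ancestor, and compares the values that it reaches. The basic static problem is satisfiability, to which containment and equivalence of queries reduce. It is undecidable when all axes are available [11], so one asks which sets of axes are decidable.

Two results allow navigation in opposite directions. Figueira and Segoufin proved decidability of *vertical* XPath, which has the child, parent, descendant and ancestor axes but ignores the order of siblings [10]. Figueira proved decidability for the two reflexive sibling axes, first on data words [3] and then on trees, together with descendant-or-self [6]. Reflexivity matters, since the two strict sibling axes give undecidability already on words [3, 9]. Figueira raised the problem of combining these results [3, 6]. Is XPath decidable with all vertical axes and both reflexive sibling axes? Does the fragment of [6] remain elementary when the child axis is added? To the best of our knowledge, both questions have remained open.

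We answer both positively. With all vertical axes and both reflexive sibling axes, satisfiability is complete for the Ackermannian class $\mathbf F_\omega$ (Theorem 9). Without upward axes it is elementary (Theorem 25). Both theorems allow Kleene star on arbitrary paths.

Our method has a parallel in parameterized verification, whose terminology we borrow. To decide coverability in broadcast networks with registers, Guillou, Mascle and Waldburger [12] represent a run by an *unfolding tree*. Each node holds the local run of one agent and a *specification* of what this agent exchanges with the others. A *copycat principle* lets several copies of an agent share a task, a shortening lemma bounds local runs, and a well quasi-order on specifications yields the final bound. In our setting, subtrees play the role of agents, and the whole sequence of children of a node plays the role of a local run. Treating this sequence as a unit is essential. A single subtree can be duplicated unnoticed, but a group of siblings cannot: duplicating $ba$ creates an $a$ to the left of a $b$.

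*Related work.* Satisfiability of many XPath fragments is analysed in [1], and [7] surveys the fragments with data tests. Downward XPath is ExpTime-complete [5]. Forward XPath, which adds the rightward sibling axes, is decidable by means of alternating register automata [4, 13]. It has the next-sibling axis and is incomparable with our logic. Other fragments are captured by two-variable logic [2].

We owe two ideas to the closest work on XPath. Figueira and Segoufin [10] already combine duplication of subtrees with a well quasi-order on the values visible from a subtree. Figueira [3, 6] distinguishes, in a sequence of siblings, a few rigid values from flexible ones that can be multiplied, and we use this distinction in Section 3.4. We do not use the decidability theorems of these papers. Non-primitive recursive lower bounds for XPath are due to [9], and Proposition 8 is a variant included for completeness.

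Our specifications resemble the *follower* specifications of [12]: smaller ones are better, and their owners can be copied. As there is only one kind, we do not need the notion of altitude used there.

*Overview.* Section 2 defines the logic and proves the lower bound. Section 3 introduces unfolding trees and proves the main theorem. Section 4 treats formulas without upward axes. A routine translation is proved in the appendix.

## 2 Preliminaries

### 2.1 Definitions of the Logic

Fix a countably infinite set $\mathbb D$ of *values*. A *data tree* over a finite alphabet $\Sigma$ is a finite, non-empty, ordered, unranked tree in which each node has a label in $\Sigma$ and a value in $\mathbb D$.

**Definition 1.** *Formulas* $\varphi,\varphi'$ and *paths* $\alpha,\beta$ are given by the following grammar, where $a\in\Sigma$:

$$
\begin{aligned}
\varphi &::= a \mid \neg\varphi \mid \varphi\wedge\varphi' \mid \langle\alpha=\beta\rangle \mid \langle\alpha\neq\beta\rangle,\\
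\alpha &::= {\downarrow}\mid{\uparrow}\mid{\rightarrow^*}\mid{\leftarrow^*}\mid[\varphi]\mid\alpha\beta\mid\alpha\cup\beta\mid\alpha^*.
\end{aligned}
$$

A path denotes a binary relation on nodes. The *axes* $\downarrow$ and $\uparrow$ lead to a child and to the parent. The axis $\rightarrow^*$ relates a node to itself and to all its right siblings, and $\leftarrow^*$ is its converse. These two symbols are atomic. The *filter* $[\varphi]$ is the identity on the nodes satisfying $\varphi$. The other operations are composition, union and reflexive-transitive closure.

The formula $a$ holds at the nodes labelled $a$. The formula $\langle\alpha=\beta\rangle$ (resp. $\langle\alpha\ne\beta\rangle$) holds at $x$ if there are nodes $y,z$ with $(x,y)\in\alpha$ and $(x,z)\in\beta$ whose values are equal (resp. different).

We use the usual Boolean abbreviations, write $\varepsilon$ for $[\mathsf{true}]$, and write $\langle\alpha\rangle$ for $\langle\alpha=\alpha\rangle$. The descendant and ancestor axes are $\downarrow\downarrow^*$ and $\uparrow\uparrow^*$.

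**Example 2.** Read values as names in a program. At the root, the formula

$$
\neg\big\langle {\downarrow^*}\big[\mathsf{use}\wedge\neg\langle\varepsilon={\uparrow^*}{\leftarrow^*}[\mathsf{def}]\rangle\big]\big\rangle
$$

says that every name in use has a definition in scope. It combines upward and horizontal moves, so it belongs to neither of the fragments of [6, 10].

**Definition 3.** The problem **Sat** asks, given $\Sigma$ and a formula $\varphi$, whether $\varphi$ holds at some node of some data tree.

**Remark 4.** Containment of paths reduces to the complement of Sat. Add a Boolean mark $m$ to the labels. Then $\alpha\subseteq\beta$ fails in some tree if and only if $\langle\alpha[m]\rangle\wedge\neg\langle\beta[m]\rangle$ is satisfiable.

We now remove the nesting of formulas by recording their truth values in the labels.

**Definition 5 (Constraint systems).** A *constraint system* $\mathcal S$ consists of a finite set $\Lambda$ of labels, a subset $\Lambda_0\subseteq\Lambda$, a finite set $Q$ of states, a state $q_f\in Q$, and transitions

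$$
\Delta\subseteq Q\times(\Lambda\cup\{{\downarrow},{\uparrow},{\rightarrow^*},{\leftarrow^*}\})\times Q .
$$

In addition, each label *prescribes* truth values for some *tests* $\langle p=q\rangle$ and $\langle p\ne q\rangle$ with $p,q\in Q$. We set $|\mathcal S|=|\Lambda|+|Q|+|\Delta|$.

The *graph* of a data tree $t$ over $\Lambda$ has the vertices $(x,p)$, for $x$ a node and $p\in Q$. A transition $(p,m,q)$ gives an edge from $(x,p)$ to $(y,q)$ in two cases:

- $m$ is the label of $x$ and $y=x$;
- $m$ is an axis relating $x$ to $y$, with the convention that $\downarrow$ is the only axis available when $x$ is the root.

Let $\mathrm{Val}_t(x,p)$ be the set of values of the nodes $y$ such that $(x,p)$ reaches $(y,q_f)$. Paths of length zero are allowed.

Given a family $(V(p))_{p\in Q}$ of sets of values, the test $\langle p=q\rangle$ (resp. $\langle p\neq q\rangle$) is true if there are $d\in V(p)$ and $d'\in V(q)$ with $d=d'$ (resp. $d\neq d'$). The family *satisfies* a label if the tests have the truth values prescribed by that label. A *model* of $\mathcal S$ is a tree $t$ whose root label is in $\Lambda_0$ and in which, for every node $x$, the family $\mathrm{Val}_t(x,\cdot)$ satisfies the label of $x$.

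**Lemma 6.** *From a formula $\varphi$ one can compute in exponential time a constraint system that has a model if and only if $\varphi$ is satisfiable. If $\uparrow$ does not occur in $\varphi$, then the system has no $\uparrow$-transition.*

The proof is in Appendix A.

### 2.2 Classical Definitions

*The Ackermann class.* Let $F_\omega$ be the Ackermann function. The class $\mathbf F_\omega$ contains the problems decidable in time $F_\omega(f(n))$ for some primitive recursive $f$. It is unchanged if one allows time $h(F_\omega(f(n)))$ with $h$ primitive recursive. We refer to [14] for these notions. A function is *elementary* if its computation time is bounded by a tower of exponentials of fixed height.

*Well quasi-orders.* We order $\mathbb N^k$ componentwise. A sequence $x_0,x_1,\dots$ in $\mathbb N^k$ is *bad* if there are no $i<j$ with $x_i\le x_j$. By Dickson's lemma, bad sequences are finite. We use the following quantitative version, where $g^{(i)}$ is the $i$-th iterate of $g$.

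**Theorem 7 (Length function theorem [8, 14]).** *For every strictly increasing primitive recursive function $g$, there is a primitive recursive function $f$ with the following property. For all $k$ and $n$, a bad sequence $x_0,x_1,\dots$ in $\mathbb N^k$ in which the entries of each $x_i$ are at most $g^{(i)}(n)$ has at most $F_\omega(f(k+n))$ terms.*

### 2.3 A Complexity Lower Bound for Sat Using Reset Counters

A *reset counter machine* is a finite automaton with counters over $\mathbb N$, all initially zero. Each transition increments a counter, decrements a positive counter, or resets a counter to zero. Deciding whether a given final state is reachable is $\mathbf F_\omega$-hard [14, 15].

**Proposition 8.** *Sat is $\mathbf F_\omega$-hard, even if star is applied only to $\uparrow$.*

*Proof.* We may assume that the initial state $\ell_0$ and the final state $\ell_f$ differ. Take the transitions of the machine as letters. Let $\mathsf{from}_\ell$, $\mathsf{to}_\ell$, $\mathsf{inc}_c$, $\mathsf{dec}_c$ and $\mathsf{reset}_c$ be the disjunctions of the transitions with the indicated source, target or action. Let $\mathsf{ok}$ be the conjunction of the following formulas, over all states $\ell$ and counters $c$:

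$$
\begin{aligned}
\neg\langle\uparrow\rangle &\Rightarrow \mathsf{from}_{\ell_0},\\
\mathsf{from}_\ell\wedge\langle\uparrow\rangle &\Rightarrow \langle{\uparrow}[\mathsf{to}_\ell]\rangle,\\
\mathsf{dec}_c &\Rightarrow \langle\varepsilon={\uparrow^*}[\mathsf{inc}_c]\rangle
\wedge\neg\langle\varepsilon={\uparrow^*}[\mathsf{reset}_c]{\uparrow^*}[\mathsf{inc}_c]\rangle
\wedge\neg\langle\varepsilon={\uparrow}{\uparrow^*}[\mathsf{dec}_c]\rangle .
\end{aligned}
$$

Suppose that $\mathsf{to}_{\ell_f}\wedge\neg\langle{\uparrow^*}[\neg\mathsf{ok}]\rangle$ holds at a node $x$. The branch from the root to $x$ spells a path of the machine from $\ell_0$ to $\ell_f$. Its decrements of $c$ carry distinct values. Each of them shares its value with an earlier increment of $c$, with no reset of $c$ in between. Hence no counter becomes negative, and the path is a run.

Conversely, write a run along a branch. Give distinct values to the increments and resets. Give each decrement the value of a not yet matched increment of the same counter, taken after the last reset of that counter. The formula then holds at the last node. ∎

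## 3 Decidability of Satisfiability

This section proves our main result.

**Theorem 9.** *Sat is decidable and $\mathbf F_\omega$-complete.*

By Lemma 6, we may fix a constraint system $\mathcal S$ and look for a model. All data trees are now over $\Lambda$.

### 3.1 Specifications

A path can leave a subtree only from its root, by a transition with axis $\uparrow$, $\rightarrow^*$ or $\leftarrow^*$. We call these transitions *exits*, write $E$ for their set, and write $\mathrm{src}(e)$ for the source state of an exit $e$. The rest of the tree matters to the subtree only through the values that can be reached after each exit.

Maps $f:\mathbb D\to2^X$ are always assumed to be empty on all but finitely many values. For $x\in X$ we write $f[x]=\{d\mid x\in f(d)\}$. An *environment* is a map $\eta:\mathbb D\to2^E$. For a data tree $t$ with root $r$, we set

$$
\mathrm{Val}_{t,\eta}(x,p)=\mathrm{Val}_t(x,p)\ \cup\ \bigcup\{\eta[e]\mid (x,p)\text{ reaches }(r,\mathrm{src}(e))\}.
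$$

The *interface* of $t$ is the triple $(\lambda_t,L_t,\iota_t)$, where $\lambda_t$ is the label of $r$ and

$$
L_t=\{(p,q)\mid (r,p)\text{ reaches }(r,q)\},\qquad \iota_t(d)=\{p\mid d\in\mathrm{Val}_t(r,p)\}.
$$

**Definition 10.** A *specification* is a tuple $s=(\lambda,L,\iota,\eta)$ with $\lambda\in\Lambda$, $L\subseteq Q^2$, $\iota:\mathbb D\to2^Q$, and $\eta$ an environment.

- A tree $t$ *realizes* $s$ if its interface is $(\lambda,L,\iota)$ and, for every node $x$, the family $\mathrm{Val}_{t,\eta}(x,\cdot)$ satisfies the label of $x$.
- The specification is *valid* if $\lambda$ is satisfied by the family $V_s(p)=\iota[p]\cup\bigcup\{\eta[e]\mid(p,\mathrm{src}(e))\in L\}$.
- It is *accepting* if $\lambda\in\Lambda_0$ and $\eta$ is empty everywhere.

The *colour* of a value $d$ is $s(d)=(\iota(d),\eta(d))$. The value and its colour are *blank* if $s(d)=(\emptyset,\emptyset)$. The *size* $|s|$ is the number of non-blank values. We write $\kappa$ for the number of possible non-blank colours.

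Validity is the condition for realization at the root, so realizable specifications are valid. The models of $\mathcal S$ are exactly the trees that realize an accepting specification. All these notions are invariant under *renamings*, that is, permutations of $\mathbb D$.

**Definition 11.** The *shape* of $s=(\lambda,L,\iota,\eta)$ consists of $\lambda$, $L$, the set of non-blank colours occurring in $s$, and the set of exits $e$ with $|\eta[e]|=1$. We write $s\preceq s'$ if $s$ and $s'$ have the same shape and each non-blank colour occurs at most as often in $s$ as in $s'$.

We will have to show several times that additional values do not disturb the tests.

**Observation 12.** *Let $A\subseteq A'$ and $B\subseteq B'$ be sets of values. Assume that $A'\cap B'\ne\emptyset$ implies $A\cap B\neq\emptyset$, and that each of $A,B$ either equals its primed version or has at least two elements. Then each of the two tests has the same truth value on $(A,B)$ as on $(A',B')$.*

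For equality this is immediate. For inequality, note that the test is true exactly when both sets are non-empty and their union has at least two elements.

**Definition 13.** The specification $(\lambda,L,\iota,\eta')$ *widens* $s=(\lambda,L,\iota,\eta)$ if:

- (W1) $\eta'(d)=\eta(d)$ for every value $d$ that is non-blank in $s$;
- (W2) for every value $d$ there is a value $d^\circ$ with $\eta'(d)\subseteq\eta(d^\circ)$;
- (W3) $\eta'[e]=\eta[e]$ whenever $|\eta[e]|=1$.

**Lemma 14.** *Let $s'$ widen $s$, and let $\eta'$ and $\eta$ be their environments.*

1. *If $s$ is valid, then so is $s'$.*
2. *If $t$ realizes $s$, and $\eta'(d)=\emptyset$ for every value $d$ of $t$ that is blank in $s$, then $t$ realizes $s'$.*

*Proof.* We start with item 2. Call $d$ *new* if $\eta'(d)\ne\eta(d)$. By (W1), a new value is blank in $s$, so by hypothesis it does not occur in $t$. In particular, $\eta[e]\subseteq\eta'[e]$ for all $e$.

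Fix a node $x$ and a state $p$, and let $A=\mathrm{Val}_{t,\eta}(x,p)$ and $A'=\mathrm{Val}_{t,\eta'}(x,p)$. Then $A\subseteq A'$, and all elements of $A'\setminus A$ are new. Let $d\in A'$ be new. As $d$ does not occur in $t$, we have $d\in\eta'[e]$ for an exit $e$ such that $(x,p)$ reaches $(r,\mathrm{src}(e))$. By (W2), $d^\circ\in\eta[e]\subseteq A$. Since $\eta'[e]\ne\eta[e]$, condition (W3) shows that $\eta[e]$ is not a singleton. Hence $|A|\ge2$.

Define $B$ and $B'$ in the same way for a second state, and let $d\in A'\cap B'$. If $d$ is not new, then $d\in A\cap B$. Otherwise $d^\circ\in A\cap B$. Observation 12 now shows that no test changes at $x$.

For item 1, apply the same argument to $V_s$ and $V_{s'}$. A new value is blank in $s$, so it belongs to no set $\iota[p]$ and can enter $V_{s'}(p)$ only through an exit. ∎

### 3.2 Rows

A row describes a node and the sequence of its children, each child being represented by an interface only. Rows are our counterpart of the local runs of [12].

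**Definition 15.** A *row* $\rho$ of *length* $n\ge0$ consists of a label $\lambda$, a value $v$, an environment $\eta$, and triples $(\lambda_i,L_i,\iota_i)$ for $1\le i\le n$, with $\lambda_i\in\Lambda$, $L_i\subseteq Q^2$ and $\iota_i:\mathbb D\to2^Q$.

Its *graph* has the vertices $(i,p)$ with $0\le i\le n$ and $p\in Q$, where position $0$ stands for the parent. The edges are the following, for $i,j\ge1$:

- $(0,p)\to(0,q)$ if $(p,\lambda,q)\in\Delta$;
- $(0,p)\to(i,q)$ if $(p,\downarrow,q)\in\Delta$;
- $(i,p)\to(i,q)$ if $(p,q)\in L_i$;
- the *$e$-edges* of each exit $e=(p,m,q)$, namely $(i,p)\to(0,q)$ if $m={\uparrow}$, and $(i,p)\to(j,q)$ if either $m={\rightarrow^*}$ and $i\le j$, or $m={\leftarrow^*}$ and $j\le i$.

The *inner goals* of a value $d$ are the vertices $(i,p)$ with $i\ge1$ and $p\in\iota_i(d)$, together with $(0,q_f)$ if $d=v$. Its *outer goals* are the vertices $(0,\mathrm{src}(e))$ with $e\in\eta(d)$. We define

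$$
\begin{aligned}
L_0&=\{(p,q)\mid(0,p)\text{ reaches }(0,q)\},\\
\iota_0(d)&=\{p\mid(0,p)\text{ reaches an inner goal of }d\},\\
\eta_i(d)&=\{e\mid\text{some path from }(i,\mathrm{src}(e))\text{ to a goal of }d\text{ starts with an }e\text{-edge}\}\quad(i\ge1).
\end{aligned}
$$

The specifications of the row are $s_0(\rho)=(\lambda,L_0,\iota_0,\eta)$ and $s_i(\rho)=(\lambda_i,L_i,\iota_i,\eta_i)$ for $i\ge1$. Its *size* $|\rho|$ is $n$ plus the number of values that have a goal.

The following facts are read off the definition.

**Observation 16.**

1. *The graph of a row does not depend on values. Given the graph, the colours of $d$ in $s_0(\rho),\dots,s_n(\rho)$ depend only on $\eta(d)$, on the sets $\iota_i(d)$ for $i\geq1$, and on whether $d=v$. This dependence is monotone, and a value without goals is blank everywhere.*
2. *For each exit $e$, the sequence $\eta_1[e],\dots,\eta_n[e]$ is monotone for inclusion. It is non-increasing for $\rightarrow^*$, non-decreasing for $\leftarrow^*$, and constant for $\uparrow$.*

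Let $t$ be a data tree with immediate subtrees $t_1,\dots,t_n$. The *row of $t$ under $\eta$* consists of the label and value of the root, the environment $\eta$, and the interfaces of $t_1,\dots,t_n$.

**Lemma 17.** *Let $\rho$ be the row of $t$ under $\eta$. The interface of $t$ is $(\lambda,L_0,\iota_0)$. Moreover, $t$ realizes $s_0(\rho)$ if and only if $s_0(\rho)$ is valid and each $t_i$ realizes $s_i(\rho)$.*

*Proof.* Let $r_0$ be the root of $t$ and $r_i$ the root of $t_i$. The graph of $t$ consists of the graphs of the $t_i$ and of further edges between vertices of the form $(r_i,p)$, $i\geq0$. These further edges correspond to the edges of $\rho$ of the first, second and fourth kinds. Paths in the graph of $t_i$ between two vertices at $r_i$ correspond to edges of the third kind.

Hence $(r_i,p)$ reaches $(r_j,q)$ if and only if $(i,p)$ reaches $(j,q)$. Likewise, $d\in\mathrm{Val}_t(r_i,p)$ if and only if $(i,p)$ reaches an inner goal of $d$. This proves the first claim. It also shows that $d\in\mathrm{Val}_{t,\eta}(r_i,p)$ if and only if $(i,p)$ reaches some goal of $d$.

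Now let $x$ be a node of $t_i$. A path from $(x,p)$ either stays in the graph of $t_i$ or takes an exit at $r_i$. Cutting it at the first such exit gives $\mathrm{Val}_{t,\eta}(x,p)=\mathrm{Val}_{t_i,\eta_i}(x,p)$. Finally, $\mathrm{Val}_{t,\eta}(r_0,p)=V_{s_0(\rho)}(p)$. The second claim follows. ∎

### 3.3 Unfolding Trees

In a data tree, each subtree realizes exactly the specification of its position. In an unfolding tree, we only ask for a smaller specification.

**Definition 18.** An *unfolding tree* is a finite ordered tree in which each node $\mu$ is labelled by a row $\rho_\mu$, such that:

- (i) $s_0(\rho_\mu)$ is valid;
- (ii) if $\rho_\mu$ has length $n$, then $\mu$ has $n$ children $\mu_1,\dots,\mu_n$, and $s_0(\rho_{\mu_i})\preceq s_i(\rho_\mu)$ for all $i$.

The *specification* of the unfolding tree is $s_0(\rho_\mu)$, where $\mu$ is the root.

A subtree with a smaller specification cannot supply all the values expected at its position. We compensate by using several copies of it.

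**Example 19.** Suppose that $b$ has two non-blank values, of different colours $\gamma$ and $\gamma'$. Suppose that $s_i(\rho)$ has the same shape, with three values of colour $\gamma$ and two of colour $\gamma'$. We will replace position $i$ by six consecutive positions, one for each choice of a value of each colour. Each of them can be filled by a renamed copy of a tree realizing $b$.

**Lemma 20 (Copycat principle).** *Let $\rho$ be a row of length $n$, and let $b_i\preceq s_i(\rho)$ for $1\le i\le n$. There is a row $\rho'$ with $s_0(\rho')=s_0(\rho)$ such that, for each position $j\ge1$ of $\rho'$, the specification $s_j(\rho')$ widens a renaming of some $b_i$.*

*Proof.* A *selection* for $i$ is a set $X$ of non-blank values of $s_i(\rho)$ that contains as many values of each non-blank colour as $b_i$ does. Let $b_{i,X}$ be obtained from $s_i(\rho)$ by making all values outside $X$ blank. It is a renaming of $b_i$. Since $b_i\preceq s_i(\rho)$, there is at least one selection, and every non-blank value of $s_i(\rho)$ belongs to some selection.

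The row $\rho'$ has the same $\lambda$, $v$ and $\eta$ as $\rho$. Each position $i\geq1$ is replaced by a block of consecutive positions $(i,X)$, one for each selection, in any order. Position $(i,X)$ carries the first three components of $b_{i,X}$. We write $L_0'$, $\iota_0'$ and $\eta'_{i,X}$ for the derived components of $\rho'$, and compare the two rows in both directions.

*Projection.* Send $(i,X)$ to $i$ and $0$ to $0$. This maps edges to edges and $e$-edges to $e$-edges. In particular, a horizontal edge inside a block is mapped to an edge because the sibling axes are reflexive. It also maps the inner and outer goals of each value to goals of the same kind for that value. Therefore

$$
L_0'\subseteq L_0,\qquad \iota_0'(d)\subseteq\iota_0(d),\qquad \eta'_{i,X}(d)\subseteq\eta_i(d).
$$

*Lifting.* Fix a value $d$. For each $i$, choose a selection $X_i$ that contains $d$ if $d$ is non-blank in $s_i(\rho)$. The positions $(i,X_i)$, together with $0$, induce a copy of the graph of $\rho$ in which $d$ has the same goals as in $\rho$. Hence $L_0'=L_0$ and $\iota_0'(d)=\iota_0(d)$, so $s_0(\rho')=s_0(\rho)$. If $d\in X$ for a selection $X$ for $i$, we may choose $X_i=X$, and we obtain $\eta'_{i,X}(d)=\eta_i(d)$.

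It remains to check that the specification at $(i,X)$ widens $b_{i,X}$. The last equality is (W1). For (W2), recall that $\eta'_{i,X}(d)\subseteq\eta_i(d)$. Either $d$ is blank in $s_i(\rho)$ and this set is empty, or some $d^\circ\in X$ has the same colour as $d$.

For (W3), suppose that $\eta_i[e]\cap X$ is a singleton. As $b_{i,X}$ and $s_i(\rho)$ have the same shape, $\eta_i[e]$ is a singleton too. We conclude from the inclusions $\eta_i[e]\cap X\subseteq\eta'_{i,X}[e]\subseteq\eta_i[e]$. ∎

**Proposition 21.** *A specification is realizable if and only if it is the specification of an unfolding tree.*

*Proof.* Suppose that $t$ realizes $s$, and let $\rho$ be the row of $t$ under the environment of $s$. By Lemma 17, $s_0(\rho)=s$ is valid and each immediate subtree $t_i$ realizes $s_i(\rho)$. By induction on height, each $s_i(\rho)$ is the specification of an unfolding tree. We attach these trees below a root labelled $\rho$.

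Conversely, consider an unfolding tree with root row $\rho$. By induction on height, the specifications $b_i\preceq s_i(\rho)$ of its immediate subtrees are realizable. Let $\rho'$ be given by Lemma 20. For each position $j\geq1$, the specification $s_j(\rho')$ widens a realizable specification $c_j$. Choose a tree $t_j$ realizing $c_j$.

Rename the values of $t_j$ that are blank in $c_j$ so that they have no goal in $\rho'$. They are then blank in $s_j(\rho')$, so $t_j$ realizes $s_j(\rho')$ by Lemma 14. Place the trees $t_j$ below a root with the label and value of $\rho'$. The row of this tree, under the environment of $\rho'$, is $\rho'$. By Lemma 17, the tree realizes $s_0(\rho')=s_0(\rho)$. ∎

### 3.4 Shortening Rows

We now show that long rows can be replaced by short ones. As in the shortening of local runs in [12], we join two similar points and introduce fresh values to connect the two sides.

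For $N\ge1$, write $s\approx_N s'$ if $s$ and $s'$ have the same first two components, and each non-blank colour occurs either equally often in both or more than $N$ times in both.

**Observation 22.** *If $s\approx_Ns'$, then $s$ and $s'$ have the same shape, and $s$ is valid if and only if $s'$ is. Moreover, for every $b$ with $|b|\le N$, we have $b\preceq s$ if and only if $b\preceq s'$.*

Indeed, each set $V_s(p)$ or $\eta[e]$ is a union of colour classes. Shape and validity thus depend only on $\lambda$, $L$, and on whether each non-blank colour occurs zero times, once, or at least twice.

**Lemma 23.** *There is a monotone elementary function $\psi$ with the following property. For every row $\rho$ and every $N\ge1$, there is a row $\rho'$ with $|\rho'|\le\psi(|\mathcal S|,N)$ such that:*

1. *$s_0(\rho')\approx_Ns_0(\rho)$;*
2. *for each position $j\ge1$ of $\rho'$, there is a position $i\ge1$ of $\rho$ such that $b\preceq s_i(\rho)$ implies $b\preceq s_j(\rho')$ for all $b$ with $|b|\le N$.*

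*Proof.* We first describe each value by a word. We then reduce the length of the row, and finally its number of values.

*Step 1: Histories.* The *history* of a value $d$ in a row of length $n$ is the word $h(d)=a_0a_1\cdots a_n$, where

$$
a_0=(\lambda,L_0,\iota_0(d),\eta(d),z),\qquad a_i=(\lambda_i,L_i,\iota_i(d),\eta_i(d))\quad(i\geq1),
$$

and the bit $z$ tells whether $d=v$. The alphabet is finite and depends only on $\mathcal S$. Call $L_0$, $\iota_0(d)$ and the $\eta_i(d)$ the *outputs* of the word. Its other components determine a graph and the goals of one value. A word of this format is *consistent* if its outputs are those that Definition 15 computes from this graph and these goals. Histories are consistent.

The consistent words form a regular language. Indeed, edges and goals are given by first-order conditions on the letters and the order of positions. A vertex reaches a set $Y$ exactly when $Y$ meets every set of vertices that contains this vertex and is closed under edges. A set of vertices is a $|Q|$-tuple of sets of positions. Thus consistency is defined by a monadic second-order sentence of elementary size, whose number of quantifier alternations does not depend on $\mathcal S$. The classical translation into automata costs one exponential per alternation [16]. It yields a deterministic automaton $\mathcal A$ for consistency, whose number $K$ of states is elementary in $|\mathcal S|$.

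*Step 2: Reducing the length.* Let $D$ be the finite set of values that have a goal in $\rho$. Call a value *rigid* if at least one of the following holds:

- it is $v$;
- it is the only element of some $\eta_i[e]$ with $i\ge1$;
- its colour in $s_0(\rho)$ is non-blank and occurs at most $N$ times.

Let $C\subseteq D$ be the set of rigid values. A chain of sets contains at most one singleton, so Observation 16 gives $|C|\le1+|E|+\kappa N$.

For $0\le k\le n$, let $\sigma_k(d)$ be the state of $\mathcal A$ after reading the prefix $a_0\cdots a_k$ of $h(d)$. Associate with $k$ the tuple $(\sigma_k(c))_{c\in C}$ and the set $\{\sigma_k(d)\mid d\in D\setminus C\}$. There are at most

$$
M=K^{1+|E|+\kappa N}\cdot2^K
$$

such pairs. If $n\ge M$, then two indices $k<l$ have the same pair. We build a row $\tilde\rho$ on the positions $0,\dots,k,l+1,\dots,n$, by assigning words to values as follows.

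- Each $c\in C$ receives $h(c)$ with the letters $k+1,\dots,l$ removed.
- For each pair $(d,d')\in(D\setminus C)^2$ with $\sigma_k(d)=\sigma_l(d')$, we take a fresh value. It receives the letters $0,\dots,k$ of $h(d)$, followed by the letters $l+1,\dots,n$ of $h(d')$.

All these words are accepted by $\mathcal A$. They agree on the labels and on the relations $L_i$, and only the word of $v$ has its bit $z$ set. Their non-output components therefore define a row $\tilde\rho$, in which all other values have no goal. By consistency, these words are the actual histories in $\tilde\rho$.

By the choice of $k$ and $l$, every element of $D\setminus C$ is the first component of some pair and the second component of some pair. Fix a remaining position $i$, which we keep denoting by its old index. Map each rigid value to itself. Map the value created for $(d,d')$ to $d$ if $i\le k$, and to $d'$ if $i>l$. This is a surjection onto $D$ that preserves colours at position $i$, and each rigid value has exactly one preimage.

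Consequently, the same non-blank colours occur in $s_i(\tilde\rho)$ as in $s_i(\rho)$, each at least as often. For $i\ge1$, a singleton $\eta_i[e]$ consists of a rigid value and remains a singleton, so $s_i(\rho)\preceq s_i(\tilde\rho)$. For $i=0$, a colour that occurs at most $N$ times is carried by rigid values only and keeps its number of occurrences. Hence $s_0(\tilde\rho)\approx_Ns_0(\rho)$.

The relations $\preceq$ and $\approx_N$ are transitive, and $M$ does not depend on the row. We can thus repeat this step until we obtain a row $\rho_1$ of length less than $M$.

*Step 3: Reducing the number of values.* For each position $i\ge0$ of $\rho_1$ and each non-blank colour, mark $N+1$ values of that colour in $s_i(\rho_1)$, or all of them if there are fewer. Mark $v$ as well. Obtain $\rho'$ by making $\eta$ and the maps $\iota_i$, $i\ge1$, empty on all unmarked values.

By Observation 16, marked values keep their colours, and all other values become blank. Hence $s_i(\rho')\approx_Ns_i(\rho_1)$ for all $i\geq0$. Both claims now follow from Step 2 and Observation 22. Finally, $|\rho'|\le M+M\kappa(N+1)+1$, which is elementary in $|\mathcal S|$ and $N$. ∎

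### 3.5 Bounding the Size of Specifications

We look for unfolding trees from the leaves upwards. A set $B$ of specifications *covers* $s$ if $b\preceq s$ for some $b\in B$. A row $\rho$ *extends* $B$ if $B$ covers every $s_i(\rho)$ with $i\ge1$, while $s_0(\rho)$ is valid and not covered by $B$.

**Lemma 24.** *Let $N\ge1$, and let $B$ be a set of specifications of size at most $N$. If some realizable specification is not covered by $B$, then some row of size at most $\psi(|\mathcal S|,N)$ extends $B$.*

*Proof.* By Proposition 21, some unfolding tree has a specification that $B$ does not cover. Take one of least height, and let $\rho$ be its root row. The specifications of its immediate subtrees are covered. By condition (ii), so are the $s_i(\rho)$ for $i\ge1$. Thus $\rho$ extends $B$.

Let $\rho'$ be given by Lemma 23. By item 2 of that lemma, $B$ covers every $s_j(\rho')$ with $j\ge1$. By item 1 and Observation 22, $s_0(\rho')$ is valid and not covered. ∎

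*Proof of Theorem 9.* The lower bound is Proposition 8. For the upper bound, compute $\mathcal S$ by Lemma 6, set $B=\emptyset$, and run the following procedure.

1. Let $N$ be the maximum of $1$ and the sizes of the elements of $B$.
2. Enumerate, up to renaming, the rows of size at most $\psi(|\mathcal S|,N)$. If one of them, say $\rho$, extends $B$, then add $s_0(\rho)$ to $B$ and return to step 1.
3. Otherwise, accept if and only if $B$ contains an accepting specification.

*Correctness.* Every element of $B$ is the specification of an unfolding tree. Indeed, when $s_0(\rho)$ is added, we can put $\rho$ at the root and attach, for each position, the unfolding tree of an element that covers it. By Proposition 21, all elements of $B$ are realizable. So if the procedure accepts, then $\mathcal S$ has a model.

Conversely, when the procedure stops, $B$ covers every realizable specification by Lemma 24. If $\mathcal S$ has a model, then $b\preceq s$ for some $b\in B$ and some accepting $s$. As $b$ has the same shape as $s$, it is accepting.

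*Running time.* Let $b_0,b_1,\dots$ be the specifications in the order in which they are added. By construction, $b_i\not\preceq b_j$ for $i<j$.

Encode a specification by a vector with one coordinate for each non-blank colour, holding its number of occurrences, and one coordinate for each shape, equal to $1$ for its own shape and $0$ otherwise. Then $\preceq$ becomes the componentwise order on $\mathbb N^k$, with $k$ elementary in $|\mathcal S|$. The $b_i$ thus form a bad sequence.

Let $g(x)=x+1+\psi(x,x)$. Since $|s_0(\rho)|\le|\rho|$, induction gives $|b_i|\le g^{(i+1)}(|\mathcal S|)$. By Theorem 7, the number of rounds is at most $F_\omega(f(|\varphi|))$ for some primitive recursive $f$. The cost of round $i$ is primitive recursive in $i$ and $|\varphi|$. Hence Sat belongs to $\mathbf F_\omega$. ∎

## 4 Sat without Upward Axes

The proof of Proposition 8 makes many nodes look upwards for their own values. We now show that forbidding such moves removes the non-elementary cost.

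**Theorem 25.** *Sat is decidable in elementary time for formulas in which $\uparrow$ does not occur.*

Throughout this section, $\mathcal S$ has no $\uparrow$-transition. No path from a non-root node then reaches the root, so the environment of a tree matters only at its root. Consequently:

> $(\ast)$ A tree that realizes some specification realizes every valid specification whose first three components are its interface.

This will allow us to keep only two values of each colour. The omitted values still occur in the tree, and we must show that they are harmless. We compare colours by componentwise inclusion.

**Definition 26.** A specification $s'$ is a *padding* of $s$ if the following conditions hold.

- They have the same first two components.
- Every value that is non-blank in $s$ has the same colour in $s'$.
- For every value $d$ that is blank in $s$ but not in $s'$, there are two distinct values $d_1,d_2$ with $s'(d)\subseteq s(d_1)$ and $s'(d)\subseteq s(d_2)$.

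A *truncation* $\hat s$ of $s$ is obtained by keeping two values of each non-blank colour, or all of them if there are fewer, and making the others blank. Then $\hat s\preceq s$, $|\hat s|\le2\kappa$, and $s$ is a padding of $\hat s$.

**Lemma 27.** *Let $s'$ be a padding of $s$. Then $s$ is valid if and only if $s'$ is. If $s$ is accepting, then so is $s'$. Every padding of $s'$ is a padding of $s$.*

*Proof.* Membership of a value in $V_s(p)$ is a monotone condition on its colour. We have $V_s(p)\subseteq V_{s'}(p)$. If $d\in V_{s'}(p)$ is blank in $s$, then the corresponding $d_1,d_2$ both lie in $V_s(p)$, and the same $d_1,d_2$ serve for all $p$. Observation 12 therefore gives the first claim. The second holds because a padding of a specification with empty environment has an empty environment.

For the third, let $s''$ be a padding of $s'$, and let $d$ be blank in $s$ but not in $s''$. If $d$ is non-blank in $s'$, then $s''(d)=s'(d)$ and we are done. Otherwise $s''(d)$ is included in the colours, in $s'$, of two distinct values. If both are non-blank in $s$, they are the required values. If one of them is blank in $s$, we use the two values that Definition 26 provides for it. ∎

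**Lemma 28.** *Let $\rho$ be a row such that $s_0(\rho)$ is valid. Suppose that, for each $i\ge1$, some $b_i\preceq s_i(\rho)$ has a realizable padding. Then $s_0(\rho)$ has a realizable padding.*

*Proof.* Let $\rho'$ be given by Lemma 20. For $j\geq1$, let $c_j$ be a renaming of some $b_i$ that is widened by $s_j(\rho')$. Each $c_j$ is valid by Lemma 27, so each $s_j(\rho')$ is valid by Lemma 14.

Choose a tree $t_j$ realizing a padding of $c_j$. Rename the values of $t_j$ that are blank in $c_j$ so that they have no goal in $\rho'$ and occur in no other $t_k$. Place the $t_j$ below a root with the label and value of $\rho'$. Call this tree $t$, and let $\rho''$ be its row under the environment of $\rho'$.

The rows $\rho'$ and $\rho''$ have the same graph. A value that has a goal in $\rho'$ has the same goals, and the same colours, in both rows.

Now let $d$ have a goal in $\rho''$ but none in $\rho'$. It occurs in exactly one $t_j$ and is blank in $c_j$. Its goals are the vertices $(j,p)$ with $p\in\iota_{t_j}(d)$. By Definition 26, there are two distinct values $d_1,d_2$, non-blank in $c_j$, whose $\iota$-components in $c_j$ contain $\iota_{t_j}(d)$. By the monotonicity in Observation 16, for every $k\ge0$, the colour of $d$ in $s_k(\rho'')$ is included in the colours of $d_1$ and $d_2$ in $s_k(\rho')$.

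Hence $s_k(\rho'')$ is a padding of $s_k(\rho')$ for every $k\ge0$, and it is valid by Lemma 27. By $(\ast)$, each $t_j$ realizes $s_j(\rho'')$. By Lemma 17, $t$ realizes $s_0(\rho'')$, which is a padding of $s_0(\rho')=s_0(\rho)$. ∎

*Proof of Theorem 25.* Run the procedure of Section 3.5, but add a truncation of $s_0(\rho)$ to $B$ instead of $s_0(\rho)$ itself.

By induction, using Lemmas 27 and 28, every element of $B$ has a realizable padding. If the procedure accepts, one of these paddings is accepting, so $\mathcal S$ has a model. Conversely, when the procedure stops, $B$ covers every realizable specification by Lemma 24. As before, it then accepts if $\mathcal S$ has a model.

All elements of $B$ have size at most $2\kappa$, so every round searches among rows of size at most $\psi(|\mathcal S|,2\kappa)$. The added truncation is not covered by the current $B$, since otherwise $s_0(\rho)$ would be covered. In particular, it is not a renaming of an earlier element. There are therefore at most $|\Lambda|\cdot2^{|Q|^2}\cdot3^\kappa$ additions, and the total running time is elementary. ∎

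## 5 Conclusion

We proved that XPath with data tests, all vertical axes and both reflexive sibling axes has an $\mathbf F_\omega$-complete satisfiability problem, and that the problem is elementary without upward axes. By Remark 4, the same upper bounds hold for query containment. We have not optimized the elementary bound, and we do not determine the exact complexity of that fragment. It would also be useful to know which schema constraints can be added while preserving the copycat principle.

## A Proof of Lemma 6

Replace $\varphi$ by $\langle{\downarrow^*}[\varphi]\rangle$, so that we may ask for it to hold at the root. Replace every $\rightarrow^*$ by $({\rightarrow^*}\cup\varepsilon)$ and every $\leftarrow^*$ by $({\leftarrow^*}\cup\varepsilon)$. This preserves the meaning. It also makes the convention of Definition 5 harmless, since a horizontal move at the root can only stay in place. Neither change introduces $\uparrow$.

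Let $\Phi$ consist of the letters of $\Sigma$ and the subformulas of $\varphi$, including those inside filters. Let $\Lambda$ consist of the subsets of $\Phi$ that contain exactly one letter and respect negation and conjunction. Let $\Lambda_0$ consist of the labels that contain $\varphi$.

Consider each path $\alpha$ that is an argument of a comparison in $\Phi$ as a regular expression over axes and filters. Take a nondeterministic automaton of polynomial size for it, with initial state $p_\alpha$. Form the disjoint union of these automata, and connect their final states to a new state $q_f$ by transitions labelled $[\mathsf{true}]$. Then replace each transition labelled $[\chi]$ by one transition for every $\lambda\in\Lambda$ that contains $\chi$, taking all labels when $\chi$ is $\mathsf{true}$.

For each comparison $\langle\alpha\sim\beta\rangle\in\Phi$, with ${\sim}\in\{=,\ne\}$, a label $\lambda$ prescribes that $\langle p_\alpha\sim p_\beta\rangle$ is true if $\langle\alpha\sim\beta\rangle\in\lambda$, and false otherwise. The construction takes exponential time.

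Suppose that, at all nodes of a tree over $\Lambda$, the labels record correctly which filters of $\alpha$ hold. Then $\mathrm{Val}_t(x,p_\alpha)$ is the set of values reachable from $x$ along $\alpha$. Thus, if $\varphi$ holds at the root of a data tree, labelling each node by the formulas of $\Phi$ that it satisfies gives a model.

Conversely, take a model and give each node the unique letter in its label. By induction on subformulas, a formula of $\Phi$ holds at a node exactly when it belongs to the label of that node. In particular, $\varphi$ holds at the root. ∎
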